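\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{propn}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\h}{\mathbf H}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{\mathrm t}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[$L^p$ bounds for strongly singular Radon transforms]
{Sharp $L^p$ bounds for strongly singular Radon transforms on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{44A12, 42B20, 43A80}
\keywords{Strongly singular integrals, folds, decoupling, Kakeya sets}

\begin{abstract}
We determine, endpoints included, the $L^p$ mapping properties of strongly singular Radon transforms on $\h^n$ whose $L^2$ theory is due to Lyall and to Laghi and Lyall. The loss caused by the folds of the canonical relation disappears exactly when $|1/p-1/2|>1/(8n)$. For the remaining $p\ne2$ we find the critical order and show that boundedness fails there. For $n\geq2$ and $p$ near $2$ the upper bounds rest on the Kakeya maximal estimate, and we show that some input of this kind is unavoidable. The results follow from a general theorem on oscillatory averages over hypersurfaces.
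\end{abstract}
\maketitle

\setlength{\parskip}{4pt}

\section{Introduction}

This article concerns the $L^p$ regularity of Radon transforms whose kernels are too singular for the Calder\'on--Zygmund theory of \cite{CNSW}, but compensate by oscillating. On the Heisenberg group such operators have fold singularities, and on $L^2$ these cost a definite amount of regularity. Our purpose is to find out what they cost on $L^p$.

\subsection{The problem on the Heisenberg group}

We realise $\h^n$ as $\R^{2n}\times\R$ with the product
\[(x,t)\cdot(y,s)=(x+y,\,t+s-2\,x^\Tr Jy),\qquad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.\]
Geller and Stein \cite{GeS} proved that convolution with a Calder\'on--Zygmund kernel carried by the plane $t=0$ is bounded on $L^p$ for $1<p<\infty$. Lyall \cite{L} replaced this kernel by a strongly singular one, of the kind studied by Fefferman \cite{F1}. Laghi and Lyall \cite{LL} then considered the operators
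\begin{equation}\label{T}
Tf(x,t)=\int_{\R^{2n}}e^{i|x-y|^{-\beta}}a(x,y)\,f\bigl(y,\,t+2\,x^\Tr Jy-\phi(x,y)\bigr)\,dy,
\end{equation}
which need not be translation invariant. Here $\beta>0$, the amplitude is supported where $|x-y|\le1/2$, and for some $\alpha\ge0$
\[|D^\gamma a(x,y)|\le C_\gamma|x-y|^{-2n-\alpha-|\gamma|}\qquad\text{for all }\gamma.\]
On test functions, \eqref{T} is defined as the limit of its smooth truncations. We call $a$ \emph{nondegenerate} if $|a(x,y)|\ge c|x-y|^{-2n-\alpha}$ for small $|x-y|$. The real function $\phi$ is assumed to satisfy, for $0<|x-y|<1$,
\begin{equation}\label{phi}
\phi(x,y)=b_0|x-y|^2+\phi_0(x,y),\qquad |D^\gamma\phi_0(x,y)|\le C_\gamma|x-y|^{\kappa-|\gamma|},
\end{equation}
with $b_0\in\R$ and $\kappa>2$. This includes the first class of functions in \cite[Theorem 1]{LL}. After a shear it also includes those of the second class with scalar Hessian, which is all of them when $n=1$.

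The result of \cite{L,LL} is that $L^2$ boundedness holds precisely for $\alpha\le(n-1/6)\beta$. Interpolation with trivial bounds gives $L^p$ boundedness for $\alpha/\beta<(n-\frac16)(1-2|\frac1p-\frac12|)$, and we know of no better result. This range turns out not to be sharp for any $p\neq2$.

Part of our theorem uses the Kakeya maximal estimate in $\R^N$. In dual form it says that for tubes $\cT$ of length $1$ and radius $\delta$ with $\delta$-separated directions, numbers $c_\cT\ge0$, and every $\ep>0$,
\begin{equation}\tag{K$_N$}
\int\Bigl(\sum c_\cT 1_\cT\Bigr)^{N/(N-1)}\le C_\ep\delta^{-\ep}\sum c_\cT^{N/(N-1)}|\cT|.
\end{equation}
For $N=3$ this is the main result of \cite{O1}, which came after the solution of the set conjecture by Wang and Zahl \cite{WZ}. For general $N$ it follows from sharp local smoothing (see \cite{Tao}), the subject of \cite{O2}; see also \cite[\S5]{MN}. These are recent preprints which we have not verified, so we display (K$_N$) as a hypothesis wherever it is used.

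\begin{thm}\label{t1}
Let $T$ be as in \eqref{T} and \eqref{phi}, let $1<p<\infty$, $p\ne2$, and consider the two conditions
\begin{equation}\label{range}
\frac\alpha\beta\le n-2n\Bigl|\frac1p-\frac12\Bigr|,\qquad
\frac\alpha\beta<n-\frac16-\frac{2n}3\Bigl|\frac1p-\frac12\Bigr|.
\end{equation}
\begin{itemize}
\item[(i)] If $a$ is nondegenerate and $T$ is bounded on $L^p(\h^n)$, then both conditions hold.
\item[(ii)] If both conditions hold, then $T$ is bounded on $L^p(\h^n)$, provided that $n=1$, or $|1/p-1/2|>1/(4n+2)$, or \emph{(K$_{2n+1}$)} holds.
\end{itemize}
\end{thm}

The first condition is the one that would be present without any folds, and it is the only relevant one when $|1/p-1/2|>1/(8n)$. On $\h^1$, for instance, the answer is $\alpha\le2\beta/p$ for $p>8/3$, and $\alpha<(\frac12+\frac2{3p})\beta$ for $2<p\le8/3$. The appearance of the Kakeya problem is not an accident of the method. We shall see that the sufficiency of \eqref{range}, for a single $p$ with $0<|1/p-1/2|\le1/(8n)$, forces Kakeya sets in $\R^{2n}$ to have full Minkowski dimension.

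\subsection{Oscillatory Radon transforms in $\R^{d+1}$}

The dyadic pieces of $T$ belong to a general class. For $d\ge2$, $X\in\R^{d+1}$ and large $\lm$ let
\begin{equation}\label{R}
R_\lm f(X)=\int_{\R^d}e^{i\lm\psi(X,y)}\,b(X,y)\,f\bigl(y,S(X,y)\bigr)\,dy,
\end{equation}
where $b\in C_0^\infty$ and $\psi,S$ are smooth and real near its support. Write $Z=(y,\tau)\in\R^{d+1}$ and
\[\Psi(X,Z)=\psi(X,y)+\tau S(X,y),\qquad h=\det\Psi_{XZ}.\]
Then $h$ is a polynomial in $\tau$, and its coefficient of $\tau^d$ is the rotational curvature $\det(S_{Xy},S_X)$.

\begin{defn}\label{d1}
We say that $R_\lm$ has \emph{elliptic folds} if the rotational curvature does not vanish on the support of $b$, and the following hold at each real zero $(X,y,\tau)$ of $h$ above this support.
\begin{itemize}
\item[(i)] $\partial_\tau h\ne0$.
\item[(ii)] Both projections of the canonical relation have folds. That is, $\Psi_{XZ}$ has rank $d$, and nonzero vectors with $v^\Tr\Psi_{XZ}=0$ and $\Psi_{XZ}w=0$ satisfy $v\cdot\nabla_Xh\ne0$ and $w\cdot\nabla_Zh\ne0$.
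\item[(iii)] The hypersurface $\{\Psi_X(X,Z'):h(X,Z')=0,\ Z'\text{ near }Z\}$ has definite second fundamental form.
\end{itemize}
\end{defn}

We write $\|\cdot\|_p$ also for the operator norm on $L^p$.

\begin{thm}\label{t2}
Let $R_\lm$ have elliptic folds and let $2<p<\infty$. Suppose that $d=2$, or $p>2+2/d$, or \emph{(K$_{d+1}$)} holds. Then for every $\ep>0$
\[\|R_\lm\|_p\lesssim\begin{cases}\lm^{-d/p}&\text{if }p>4d/(2d-1),\\
\lm^{-\frac{2d-1}6-\frac d{3p}+\ep}&\text{if }p\le4d/(2d-1).\end{cases}\]
The bounds are uniform for bounded sets of amplitudes with the given support, and under small $C^\infty$ perturbations of $\psi$ and $S$. If $b\ne0$ at some zero of $h$, the exponents are sharp and $\ep$ cannot be taken to be $0$.
\end{thm}

That folds do no harm for $p>3$ is known for Fourier integral operators and oscillatory integral operators, by work of Smith and Sogge \cite{SS} and Greenleaf and Seeger \cite{GS}. The closest predecessor of Theorem \ref{t2} is due to Bennett and Seeger \cite{BS}. Under a curvature assumption like (iii) they lowered this threshold to $5/2$ for oscillatory integral operators in the plane, and proved sharpness using Kakeya sets. Such bounds do not transfer to \eqref{R}, which becomes an oscillatory integral operator only after a partial Fourier transform. Decoupling along the fold surface was used by Pramanik and Seeger \cite{PrS} for averages over curves in $\R^3$.

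Our upper bounds rely on a weighted version of the refined decoupling inequality of Guth, Iosevich, Ou and Wang \cite{GIOW}. We prove the version we need; see \cite{CLPY} for a weighted formulation and \cite{ILX} for variable coefficients. Combining refined decoupling with an $L^2$ bound and an incidence estimate is the strategy of Wang and Wu \cite{WW}. The feature specific to Radon transforms is that the wave packets of $R_\lm f$, for bounded $f$, cannot concentrate in certain slabs. This determines the exponent $4d/(2d-1)$, and for $d=2$ it reduces the incidence estimate to Plancherel's theorem.

\section{Standard oscillatory integral and decoupling estimates}

Fix an even smooth function $\zeta$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, and put $\vartheta(u)=\zeta(u)-\zeta(2u)$. For a real phase $\Psi$ on $\R^{d+1}\times\R^{d+1}$ with $h=\det\Psi_{XZ}$, let $I_\lm[b]$ be the operator with kernel $e^{i\lm\Psi(X,Z)}b(X,Z)$.

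\begin{propn}\label{pL2}
Let $b\in C_0^\infty$. If $h\ne0$ on the support of $b$, then $\|I_\lm[b]\|_2\lesssim\lm^{-(d+1)/2}$. If both projections have at most folds, then
\[\|I_\lm[b]\|_2\lesssim\lm^{-(d+1)/2+1/6},\qquad
\|I_\lm[b\,\vartheta(h/\delta)]\|_2\lesssim\delta^{-1/2}\lm^{-(d+1)/2}\]
for dyadic $\delta\in[\lm^{-1/3},1]$. These estimates are stable under small perturbations of the phase.
\end{propn}

The first bound is H\"ormander's \cite{H}, and the second is due to Melrose and Taylor \cite{MT} and Pan and Sogge \cite{PS}. The third originates with Phong and Stein and with Cuccagna; see \cite[Theorem 2.1]{GS} and \cite[\S4]{MS}.

We also need the theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD}, in the form obtained by parabolic rescaling. Throughout, $q=2+4/d$.

\begin{propn}\label{pdec}
Let $y\mapsto\Gamma(y)$ parametrise a compact piece of smooth hypersurface in $\R^{d+1}$ with definite second fundamental form. Partition a cube of small side $\rho$ in its domain into cubes $\omega'$ of side $\rho/K$. If $\widehat{u_{\omega'}}$ is supported within $C(\rho/K)^2$ of $\Gamma(C\omega')$, then
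\[\Bigl\|\sum u_{\omega'}\Bigr\|_q\le C_\ep K^\ep\Bigl(\sum\|u_{\omega'}\|_q^2\Bigr)^{1/2}.\]
The constant is stable under small perturbations of $\Gamma$.
\end{propn}

\section{Decomposition of the operators}\label{sdec}

We begin with $R_\lm$. Fourier inversion in the last variable gives
\begin{equation}\label{Fourier}
R_\lm f(X)=\int e^{i\lm\Psi(X,Z)}b(X,y)g(Z)\,dZ,\qquad g(y,\tau)=\frac\lm{2\pi}\int e^{-i\lm\tau s}f(y,s)\,ds,
\end{equation}
and $\|g\|_2^2=\lm\|f\|_2^2/2\pi$. Choose $C_0$ so that $|h|>1$ and $|h|\sim|\tau|^d$ for $|\tau|\ge C_0/2$. Fix a small dyadic constant $\delta_1$ and a small $\ep>0$, on which implicit constants may depend. Let $\delta_0$ be the least dyadic number with $\delta_0\ge\lm^{-1/(3+\ep)}$. Thus
\begin{equation}\label{room}
\lm\delta^3\ge\lm^{\ep/4}\qquad\text{for }\delta\ge\delta_0.
\end{equation}
We split
\[R_\lm=\sum_{\delta_0\le\delta\le\delta_1}A_\delta+\sum_{k\ge0}B_k,\]
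with $\delta$ dyadic, by inserting the following factors in the first integral of \eqref{Fourier}:
\begin{align*}
A_{\delta_0}&:\ \zeta(h/\delta_0),&A_\delta&:\ \vartheta(h/\delta)\quad(\delta>\delta_0),\\
B_0&:\ \zeta(\tau/C_0)-\zeta(h/\delta_1),&B_k&:\ \vartheta(2^{-k}\tau/C_0)\quad(k\ge1).
\end{align*}
Proposition \ref{pL2} yields
\begin{equation}\label{L2}
\|A_\delta\|_2^2\lesssim\lm^{-d}\delta^{-1-\ep},\qquad\|B_k\|_2^2\lesssim(2^k\lm)^{-d}.
\end{equation}
For $B_k$ one first rescales $\tau$ by $2^k$. For $A_{\delta_0}$ one subtracts the other $A_\delta$ from the sum of all of them, and uses $\lm^{1/3}\lesssim\delta_0^{-1-\ep}$.

Since $\partial_\tau h\neq0$ on the fold, integration by parts in $\tau$ bounds the kernels of these operators by
\begin{equation}\label{ker}
C_MW\bigl(1+W|S(X,y)-s|\bigr)^{-M}
\end{equation}
for every $M$, where $W=\lm\delta$ for $A_\delta$ and $W=2^k\lm$ for $B_k$. In particular all pieces are uniformly bounded on $L^\infty$.

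\begin{thm}[Key Estimate]\label{key}
Put $\mu=2d-1$ if $d=2$ or if \emph{(K$_{d+1}$)} is assumed, and $\mu=d$ otherwise. There are $p_1>2+2/\mu$ and $C$, depending only on $d$ and $\mu$, such that
\[\|A_\delta\|_p\lesssim\lm^{-d/p}\,\delta^{\mu(\frac12-\frac1p)-\frac1p-C\ep}\qquad\text{for }2<p<p_1.\]
\end{thm}

Interpolating with $L^\infty$, we see that if $2+2/\mu<p<\infty$ and $\ep$ is small enough in terms of $p$, then for some $c>0$
\begin{equation}\label{gain}
\|A_\delta\|_p\lesssim\delta^c\lm^{-d/p},\qquad\|B_k\|_p\lesssim(2^k\lm)^{-d/p}.
\end{equation}
The second bound holds for all $p\ge2$. Summing gives the first estimate of Theorem \ref{t2}. The second follows by summing Theorem \ref{key} over $\delta\ge\delta_0\ge\lm^{-1/3}$.

On the Heisenberg group we put $d=2n$ and write $T=\sum_{j\ge0}T_j$, where $T_j$ has amplitude $a(x,y)\vartheta(2^j|x-y|)$. At the critical order the norms of the $T_j$ are not summable, and we need a substitute for Cotlar's lemma.

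\begin{propn}\label{psum}
If $2+2/\mu<p<\infty$ and $\alpha=d\beta/p$, then $\bigl\|\sum_j|T_jf|\,\bigr\|_p\lesssim\|f\|_p$.
\end{propn}

Theorem \ref{key} is proved in \S\ref{skey} and the lower bounds in \S\ref{slow}. We first show how Theorem \ref{key} leads to Proposition \ref{psum} and to Theorem \ref{t1}(ii).

\section{Reductions on the Heisenberg group and the proof of Proposition \ref{psum}}\label{sred}

The transpose of $T$ has the same form, with $a(y,x)$ and $-\phi(y,x)$ in place of $a$ and $\phi$, so we may take $p>2$. Each $T_j$ is bounded on $L^1$ and $L^\infty$, so we may also take $j$ large.

Put $X=(x,t)$ and $\lm_j=2^{j\beta}$. The dilation $(x,t)\mapsto(2^{-j}x,2^{-2j}t)$ conjugates $T_j$ to $2^{j\alpha}$ times an operator of the form \eqref{R} with $\lm=\lm_j$. Its amplitude is supported in $1/4\le|x-y|\le1$ and has bounded derivatives, and
\begin{equation}\label{model}
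\psi=|x-y|^{-\beta},\qquad S=t+2\,x^\Tr Jy-b_0|x-y|^2,
\end{equation}
up to an error in $S$ which is $O(2^{-j(\kappa-2)})$ with all its derivatives.

Right translations preserve $x-y$ and $t-s+2\,x^\Tr Jy$, so they merely translate the amplitude and the error. Cover $\h^n$ by boundedly overlapping right translates of the unit ball. Then it suffices to estimate the rescaled operator for $X$ in the unit ball. By \eqref{ker} the same is true of its pieces $A_\delta$ and $B_k$.

\begin{lem}\label{lgeo}
For $x\ne y$ the functions \eqref{model} satisfy the conditions of Definition \ref{d1}. Moreover $h(X,y,\cdot)$ has exactly two real zeros, and neither is $0$.
\end{lem}

\begin{proof}
The rotational curvature is $\det(2J+2b_0I)\ne0$. Put $z=x-y$, $u=z/|z|$ and
\[\sigma=2\tau|z|^{\beta+2}/\beta,\qquad\mathbf M=(1+b_0\sigma)I+\sigma J,\qquad m=(1+b_0\sigma)^2+\sigma^2>0.\]
Then $\mathbf M^\Tr\mathbf M=mI$ and
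\[\Psi_X=\bigl(2\tau Jx-\beta|z|^{-\beta-2}\mathbf Mz,\ \tau\bigr),\qquad
\Psi_{xy}=\beta|z|^{-\beta-2}\bigl(\mathbf M-(\beta+2)uu^\Tr\bigr).\]
Hence
\[h=\det\Psi_{xy}=(\beta|z|^{-\beta-2})^{2n}m^{n-1}\bigl[m-(\beta+2)(1+b_0\sigma)\bigr].\]
The bracket is a quadratic in $\sigma$ with positive leading coefficient and negative value at $0$. It therefore has simple roots $\sigma_-<0<\sigma_+$. So $h$ is a function of $(|z|,\tau)$, and both its partial derivatives are nonzero where it vanishes.

At such a point the right and left null spaces of $\Psi_{xy}$ are spanned by $\mathbf M^{-1}u$ and $(\mathbf M^\Tr)^{-1}u$. The null vectors $w$ and $v$ of $\Psi_{XZ}$ are obtained by appending a last coordinate, which is $0$ for $w$. Both $\mathbf M^{-1}u$ and $(\mathbf M^\Tr)^{-1}u$ have inner product $1/(\beta+2)$ with $u$, which gives the two folds, as in \cite{LL}.

Finally, after the linear map $(\xi,\tau)\mapsto(\xi-2\tau Jx,\tau)$, the hypersurface in Definition \ref{d1}(iii) is part of a graph $\pm\tau=c_\pm|\xi|^{(\beta+2)/(\beta+1)}$, with $c_\pm>0$ and $\xi\ne0$. The exponent exceeds $1$, so the Hessian is definite.
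\end{proof}

Thus $\|T_j\|_p$ is at most $\lm_j^{\alpha/\beta}$ times the bound in Theorem \ref{t2}. If both inequalities in \eqref{range} are strict, these norms are summable. The only other case of Theorem \ref{t1}(ii) is covered by Proposition \ref{psum}. Its proof exploits a gain on averaging over large boxes, an idea we take from \cite{PRS}.

\begin{proof}[Proof of Proposition \ref{psum}]
Fix $p_0\in(2+2/\mu,p)$, and take $\ep$ so small that \eqref{gain} holds for $p_0$ and $p$. Fix one of the labels $\delta$ or $k$, and accordingly put
\[(\eta,\Lambda_j)=(\delta,\lm_j)\qquad\text{or}\qquad(\eta,\Lambda_j)=(2^{-k},2^k\lm_j).\]
Let $U_j$ be the piece of $2^{-j\alpha}T_j$ with this label, in the original variables; it is zero if $\delta<\delta_0(\lm_j)$. Put $F_j=\lm_j^{d/p}U_jf$. It suffices to show that
\begin{equation}\label{goal}
\Bigl\|\sum_j|F_j|\Bigr\|_p\lesssim\eta^c\|f\|_p,
\end{equation}
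where from now on $c>0$ may change from line to line.

\emph{Step 1.} We claim that, for $p$ and also for $p_0$,
\begin{equation}\label{lp}
\sum_j\lm_j^d\|U_jf\|_p^p\lesssim\eta^c\|f\|_p^p.
\end{equation}
Except in the case of $B_0$, Lemma \ref{lgeo} and the definitions show that $U_j=U_jP_j$, where $P_j$ is a smooth cutoff to frequencies $\sim2^{2j}\Lambda_j$ in the central variable. Since $\sum\|P_jf\|_p^p\lesssim\|f\|_p^p$ for $p\ge2$, the claim follows from \eqref{gain}.

For $B_0$ it suffices, by interpolation with $L^\infty$, to prove \eqref{lp} for $p=2$. Take the Fourier transform in the central variable, with dual variable $\tau$. Then $U_j$ vanishes unless $|\tau|\lesssim2^{j(\beta+2)}$. For $j'\ge j+C$, the kernel of $U_jU_{j'}^*$ at $(x,x')$ is an integral over $|x'-y|\sim2^{-j'}$, and vanishes unless $|x-x'|\lesssim2^{-j}$. The term $|x'-y|^{-\beta}$ of its phase has $y$-gradient of size $2^{j'(\beta+1)}$, while the rest of the phase has gradient $O(2^{j(\beta+1)})$. Derivatives of order $i$ of the phase are $O(2^{j'(\beta+i)})$, and each derivative of the amplitude costs $2^{j'}$. Integration by parts gives $\|U_jU_{j'}^*\|_2\lesssim\lm_{j'}^{-M}$ for all $M$. Together with \eqref{L2}, this proves the claim.

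\emph{Step 2.} For $l\ge0$ let
\[\mathcal N_{j,l}=\{(z,u):|z|\le2^{-j-l}\Lambda_j^{-1},\ |u|\le2^{-2j-2l}\Lambda_j^{-1}\}\subset\mathcal N_{j,0},\]
and define
\[F_j^*(X)=\sup_{V\in\mathcal N_{j,0}}|F_j(V\cdot X)|,\qquad
E_{j,l}F(X)=\frac1{|\mathcal N_{j,l}|}\int_{\mathcal N_{j,l}}|F(V\cdot X)|\,dV.\]
Rescale by $2^j$ and localise smoothly to the unit ball as before. Then $V\cdot X$ stays within $O(\Lambda_j^{-1})$ of $X$. By \eqref{Fourier} and integration by parts in $X$, the localised $U_jf$ has frequencies $O(\Lambda_j)$, up to a rapidly decreasing error. Bernstein's inequality therefore gives $\|F_j^*\|_p\lesssim\|F_j\|_p+\lm_j^{-1}\|f\|_p$, and so
\begin{equation}\label{star}
\sum_j\|F_j^*\|_p^p\lesssim\|f\|_p^p.
\end{equation}

Next we show that
\begin{equation}\label{avg}
\|E_{j,l}U_{j+l}f\|_\infty\lesssim\min\{1,\eta^{-1}2^{-l\beta}\}\|f\|_\infty.
\end{equation}
Let $\|f\|_\infty=1$. After rescaling by $2^{j+l}$ and translating, we are averaging over a set comparable to the Euclidean ball of radius $\Lambda_j^{-1}$ about $0$. The part of $f$ where $|y|\le2$ and $|s-S(0,y)|\le C\Lambda_j^{-1}$ has squared $L^2$ norm $O(\Lambda_j^{-1})$. By \eqref{L2} its image has mean square on this ball
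\[\lesssim\Lambda_j^{d+1}\cdot\eta^{-2}\Lambda_{j+l}^{-d}\cdot\Lambda_j^{-1}=\eta^{-2}2^{-l\beta d}.\]
By \eqref{ker} the rest of $f$ contributes $O(\eta^{-1}2^{-l\beta})$ pointwise. This proves \eqref{avg}.

Since $E_{j,l}$ does not increase $L^{p_0}$ norms, we can interpolate \eqref{avg} with \eqref{lp} for $p_0$. Bounding the minimum by a small power of $\eta^{-1}2^{-l\beta}$, we obtain
\[\sum_j\|E_{j,l}F_{j+l}\|_p^p\lesssim\eta^c2^{-cl}\|f\|_p^p.\]
Left translations preserve measure. So H\"older's inequality and \eqref{star} give
\begin{equation}\label{bil}
\sum_j\int|F_j|^{p-1}|F_{j+l}|\le\sum_j\int(F_j^*)^{p-1}E_{j,l}F_{j+l}\lesssim\eta^c2^{-cl}\|f\|_p^p.
\end{equation}

\emph{Step 3.} For an integer $\nu\ge p$ we have
\[\Bigl(\sum_j|F_j|\Bigr)^p\le\nu!\sum_{0=l_1\le\dots\le l_\nu}\ \sum_j\ \prod_{i=1}^\nu|F_{j+l_i}|^{p/\nu}.\]
Take the factor $(|F_j|^{p-1}|F_{j+l_\nu}|)^{1/\nu}$ out of the product; what remains has total degree $p(1-1/\nu)$. By H\"older's inequality in $(j,X)$, \eqref{bil} and \eqref{lp}, the integral of the sum in $j$ is $O(\eta^c2^{-cl_\nu}\|f\|_p^p)$. For given $l_\nu$ there are at most $(l_\nu+1)^\nu$ choices of the other $l_i$, and \eqref{goal} follows.
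\end{proof}

\section{Proof of Theorem \ref{key}}\label{skey}

We shall prove that, for $|f|\le1_E$,
\begin{equation}\label{rest}
\|A_\delta f\|_{p_1}^{p_1}\lesssim\lm^{-d}\,\delta^{\mu(p_1/2-1)-1-C\ep}|E|.
\end{equation}
The theorem then follows by real interpolation with \eqref{L2}. By \eqref{ker} we need only consider $E$ inside a fixed bounded set, and we assume $|E|>0$. A quantity will be called \emph{negligible} if it is $O(\lm^{-M}|E|)$ for every $M$.

\subsection{Caps and weights}

By a partition of unity we work near one zero of $h$. There the zero set is a graph $\tau=\tau_0(X,y)$, and $y$ lies in a small fixed cube $\omega_0$ of dyadic side at least $\delta_1$. The map
\[\Gamma_X(y)=\Psi_X\bigl(X,y,\tau_0(X,y)\bigr)\]
parametrises the hypersurface of Definition \ref{d1}(iii). Its tangent space is the range of $\Psi_{XZ}$. Hence its unit normal $v(X,y)$ satisfies, on the fold,
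\begin{equation}\label{normal}
v^\Tr\Psi_{XZ}=0,\qquad\text{and in particular}\qquad v\cdot S_X=0.
\end{equation}
Because of the curvature, $|v(X,y)-v(X,y')|\sim|y-y'|$.

Let $\{\chi_Q\}$ be a smooth partition of unity in $X$, adapted to cubes $Q$ of side $\delta$ and centre $X_Q$. Fix $Q$, and let $Q^*$ be a large fixed dilate of it. For a dyadic subcube $\omega\subset\omega_0$ of side $\rho\ge\delta$ and centre $y_\omega$, put
\[F_\omega=\chi_QA_\delta(f1_{\omega\times\R}),\qquad Z_\omega=(y_\omega,\tau_0(X_Q,y_\omega)),\qquad v_\omega=v(X_Q,y_\omega),\]
\[|X|_\omega=\lm\rho\,|X-(X\cdot v_\omega)v_\omega|+\lm\rho^2|X\cdot v_\omega|.\]
We reserve the letter $\theta$ for cubes of side $\delta$. The unit ball of $|\cdot|_\theta$ is comparable to a tube $\cT_\theta$ with direction $v_\theta$, length $r$ and radius $\delta r$, where
\[r=(\lm\delta^2)^{-1}\le\delta.\]
With $w_\theta(X)=|\cT_\theta|^{-1}(1+|X|_\theta)^{-d-2}$ and $e_0=\lm^{-10d}|E|$, define
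\[G_\theta=|F_\theta|^2*w_\theta+e_0^2,\qquad G_\omega=\sum_{\theta\subset\omega}G_\theta,\qquad
\cE_Q=\sum_\theta\bigl(\|F_\theta\|_2^2+e_0^2\bigr).\]
Write $F=F_{\omega_0}$ and $G=G_{\omega_0}$. By \eqref{L2},
\begin{equation}\label{energy}
\sum_Q\cE_Q\lesssim\lm^{-d}\delta^{-1-\ep}|E|.
\end{equation}
If $\theta\subset\omega$, then $|v_\theta-v_\omega|\lesssim\rho$, and so $|X|_\theta\lesssim(\delta/\rho)|X|_\omega$. Consequently, for all $\omega'\subset\omega$,
\begin{equation}\label{temp}
G_{\omega'}(X)\lesssim\bigl(1+(\delta/\rho)|X-X'|_\omega\bigr)^{d+2}G_{\omega'}(X').
\end{equation}

The next lemma lets us freeze the coefficients. Let $0\le\chi\le1$ be a test function equal to $1$ on the unit ball.

\begin{lem}\label{lloc}
Let $\omega$ have side $\rho$, let $\ell=(\lm\rho)^{-1/2}$ and let $X_0\in Q^*$. For each $\omega'\subset\omega$ the function
\[\chi\bigl((X-X_0)/\ell\bigr)\,e^{-i\lm\Psi(X,Z_\omega)}F_{\omega'}(X)\]
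agrees, up to a uniformly negligible error, with a function $F'_{\omega'}$ whose Fourier transform is supported within $C\lm\delta^{3/2}\rho^{1/2}$ of $\lm\Gamma_{X_0}(C\omega')-\lm\Psi_X(X_0,Z_\omega)$.
\end{lem}

\begin{proof}
We use the representation \eqref{Fourier}. Only points $Z$ with $y\in\omega'$ and $|\tau-\tau_0(X_0,y)|\lesssim\delta$ contribute, and the integral of $|g|$ over these is $O(\lm|E|)$.

For such $Z$, all $X$-derivatives of $\lm[\Psi(X,Z)-\Psi(X,Z_\omega)]$ are $O(\lm\rho)=O(\ell^{-2})$. The amplitude is smooth at scale $\delta$, and $\delta\ge\ell$. So the function in question is an integral, against $g(Z)\,dZ$, of
\[e^{i\lm X\cdot[\Psi_X(X_0,Z)-\Psi_X(X_0,Z_\omega)]}\,\chi_Z\bigl((X-X_0)/\ell\bigr),\]
where the $\chi_Z$ lie in a bounded subset of $C_0^\infty$. Truncate $\widehat{\chi_Z}$ smoothly to the ball of radius $(\lm\delta^3)^{1/2}$. By \eqref{room} the resulting error is negligible, and $(\lm\delta^3)^{1/2}/\ell=\lm\delta^{3/2}\rho^{1/2}$.

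Finally, $\Psi_X(X_0,Z)=\Gamma_{X_0}(y)+(\tau-\tau_0(X_0,y))S_X(X_0,y)$, and $S_X$ is tangent to $\Gamma_{X_0}$ by \eqref{normal}. This point is therefore within $O(\delta^2)$ of $\Gamma_{X_0}(C\omega')$.
\end{proof}

\begin{lem}\label{lw}
For each fixed $c>0$ we have
\begin{itemize}
\item[(i)] $|F_\theta|^2\lesssim G_\theta$,
\item[(ii)] $\int|F|^2G^c\lesssim\int_{Q^*}G^{1+c}$,
\item[(iii)] $\int|F|^qG^{1-q/2}\lesssim\delta^{-C\ep}\cE_Q$.
\end{itemize}
\end{lem}

\begin{proof}
For a ball or tube $U$, let $\varphi_U$ be a Schwartz function adapted to $U$, with $|\varphi_U|\ge1$ on $U$ and with Fourier support in a fixed dilate of the dual body.

(i) Apply Lemma \ref{lloc} with $\omega'=\omega=\theta$, at a point $X_0$ in the support of $\chi_Q$. The spectrum of $F'_\theta$ lies in a translate of a fixed dilate of the body dual to $\cT_\theta$. Hence $|F'_\theta(X_0)|^2\lesssim|F'_\theta|^2*w_\theta(X_0)\lesssim G_\theta(X_0)$.

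(ii) Let $U$ be a ball of radius $(\lm\delta)^{-1}$ and centre $X_0$ meeting the support of $\chi_Q$. Apply Lemma \ref{lloc} with $\omega=\omega_0$ and $\omega'=\theta$. The functions $\varphi_UF'_\theta$ have boundedly overlapping spectra. By Plancherel's theorem, (i) and \eqref{temp},
\[\int_U|F|^2\lesssim\sum_\theta\int|\varphi_U|^2G_\theta\lesssim|U|\,G(X_0).\]
Since $G\sim G(X_0)$ on $U$, we may multiply by $G(X_0)^c$ and sum over $U$.

(iii) Put $D(\omega)=\int|F_\omega|^qG_\omega^{1-q/2}$, and let $K$ be the least power of $2$ with $K\ge\delta^{-\ep}$. Suppose that $\omega$ has side $\rho\ge K^2\delta$, and divide it into cubes $\omega'$ of side $\rho/K$. We claim that
\begin{equation}\label{step}
D(\omega)\lesssim K^{q\ep}\sum_{\omega'}D(\omega')+e_0^2.
\end{equation}

Let $U=\{|X-X_0|_\omega\le K^2\}$ meet the support of $\chi_Q$. Since $\lm\rho^3\ge K^6$, it lies in the ball of radius $\ell$ about $X_0$. The spectrum of $\varphi_U$ has diameter $O(\lm\rho/K^2)$. As the normals to $\Gamma_{X_0}(C\omega)$ are within $O(\rho)$ of $v_\omega$, it has width $O(\lm\rho^2/K^2)$ in each of their directions. Also $\delta^{3/2}\rho^{1/2}\le\rho^2/K^2$. So, after a common translation and dilation of frequencies, Proposition \ref{pdec} applies to the functions $\varphi_UF'_{\omega'}$. Up to a negligible error we get
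\[\|F_\omega\|_{L^q(U)}\lesssim K^\ep\Bigl(\sum_{\omega'}\|\varphi_UF_{\omega'}\|_q^2\Bigr)^{1/2}.\]
Since $G_\omega=\sum G_{\omega'}$, H\"older's inequality gives
\[\Bigl(\sum_{\omega'}\|\varphi_UF_{\omega'}\|_q^2\Bigr)^{q/2}\le
G_\omega(X_0)^{q/2-1}\sum_{\omega'}G_{\omega'}(X_0)^{1-q/2}\|\varphi_UF_{\omega'}\|_q^q.\]
Now use \eqref{temp}, in which $\delta/\rho\le K^{-2}$, and the rapid decay of $\varphi_U$. We find
\[\int_U|F_\omega|^qG_\omega^{1-q/2}\lesssim K^{q\ep}\sum_{\omega'}\int
\frac{|F_{\omega'}|^qG_{\omega'}^{1-q/2}}{(1+K^{-2}|X-X_0|_\omega)^{d+2}}\,dX+\lm^{-M}e_0^2,\]
where the error was estimated using $G_\omega\ge e_0^2$. Summing over $O(\lm^{d+1})$ lattice translates of $U$ proves \eqref{step}.

Starting from $\omega_0$, iterate \eqref{step} until the side is less than $K^2\delta$. There are at most $1/\ep$ steps, so the accumulated constant is $O(\delta^{-q\ep})$. The number of cubes involved is $O(\delta^{-d})$. For a final cube, (i) gives $|F_\omega|^2\le K^{2d}\sum_{\theta\subset\omega}|F_\theta|^2\lesssim K^{2d}G_\omega$. Hence $D(\omega)\lesssim K^{dq}\sum_{\theta\subset\omega}\|F_\theta\|_2^2$, and (iii) follows.
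\end{proof}

\subsection{Nonconcentration in slabs}

Let $\nu_\theta$ be the unit vector in the direction of $S_X(X_Q,y_\theta)$. It is orthogonal to $v_\theta$ by \eqref{normal}. Put
\[H=\delta^{2d-1-2\ep}.\]

\begin{lem}\label{lslab}
For every slab $P=\{X:|X-X_0|\le r,\ |(X-X_0)\cdot\nu_\theta|\le\delta r\}$,
\[\int_P|F_\theta|^2\lesssim H\delta^{d+1}r^{d+1}.\]
\end{lem}

\begin{proof}
We may assume $X_0\in Q^*$. For $X\in P$ and $y\in\theta$ we have $S_X(X,y)=S_X(X_Q,y_\theta)+O(\delta)$, and so $|S(X,y)-S(X_0,y)|\lesssim\delta r$.

The set where $y\in\theta$ and $|s-S(X_0,y)|\le C\delta^{1-\ep}r$ has measure $O(\delta^{d+1-\ep}r)$. By \eqref{L2}, the part of $f$ on this set contributes at most a constant times
\[\lm^{-d}\delta^{-1-\ep}\cdot\delta^{d+1-\ep}r=H\delta^{d+1}r^{d+1}.\]
On the rest of $\theta\times\R$ we have $\lm\delta|S(X,y)-s|\gtrsim\delta^{-\ep}$. By \eqref{ker}, that part of $f$ contributes $O(\delta^M)$ at each point of $P$, for every $M$.
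\end{proof}

\begin{lem}\label{lkak}
Let $c=1$ if $d=2$. If $d\ge3$, assume \emph{(K$_{d+1}$)} and let $c=1/d$. Then
\[\int_{Q^*}G^{1+c}\lesssim\delta^{-\ep}H^c\,\cE_Q.\]
\end{lem}

\begin{proof}
The constant part of $G$ is harmless, since $\delta^{-d}e_0^2\lesssim H$. Put $u_\theta=|F_\theta|^2$. The weight $w_\theta$ is dominated by a sum of translates of $|\cT_\theta|^{-1}1_{\cT_\theta}$, with summable coefficients independent of $\theta$. The only property of $u_\theta$ we use is Lemma \ref{lslab}, which is unaffected by translation. By Minkowski's inequality it is thus enough to prove
\begin{equation}\label{tubes}
\int\Bigl(\sum_\theta u_\theta*\frac{1_{\cT_\theta}}{|\cT_\theta|}\Bigr)^{1+c}\lesssim\delta^{-\ep}H^c\sum_\theta\|u_\theta\|_1.
\end{equation}

Suppose first that $d\ge3$. The tubes have length $r$, so we may assume that all $u_\theta$ are supported in one cube of side $r$. This cube is covered by $O(1/\delta)$ slabs, so $\|u_\theta\|_1\lesssim H|\cT_\theta|$. The sum in \eqref{tubes} is the expectation of
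\[\sum_\theta\frac{\|u_\theta\|_1}{|\cT_\theta|}\,1_{\cT_\theta+X_\theta},\]
where $X_\theta$ is a random point with density $u_\theta/\|u_\theta\|_1$. The directions $v_\theta$ are $\gtrsim\delta$ separated. Jensen's inequality and a rescaling of (K$_{d+1}$) now give \eqref{tubes}.

For $d=2$ we adapt the Fourier-analytic proof of the planar Kakeya estimate from \cite{B}. Majorise $|\cT_\theta|^{-1}1_{\cT_\theta}$ by a nonnegative Schwartz function $\varphi_\theta$ of bounded integral, adapted to $\cT_\theta$, with spectrum in
\[\{\xi:|\xi|\le C/(\delta r),\ |\xi\cdot v_\theta|\le C/r\}.\]
Divide frequency space into the regions $|\xi|\sim C/(\rho r)$, with $\rho\in[\delta,1]$ dyadic, where the region for $\rho=1$ includes all smaller frequencies. A point of such a region lies in $O(\rho\delta^{-2})$ of the spectra, since $v_\theta$ must be within $O(\rho)$ of a great circle.

Let $\gamma_\rho$ be the Gaussian of mass $1$ and width $\rho r$, so that $\widehat{\gamma_\rho}\gtrsim1$ on the region. By Plancherel's theorem, the region contributes to the left side of \eqref{tubes} at most a constant times
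\[\rho\delta^{-2}\sum_\theta\|u_\theta*\varphi_\theta*\gamma_\rho\|_2^2
\lesssim\rho\delta^{-2}\sum_\theta\|u_\theta*\varphi_\theta*\gamma_\rho\|_\infty\|u_\theta\|_1.\]
A tube of direction $v_\theta$, length $r$ and radius $\rho r$ is covered by $O(\rho/\delta)$ slabs, because $\nu_\theta\perp v_\theta$. By Lemma \ref{lslab} the mean of $u_\theta$ on any such tube is $O(H\delta^2/\rho)$, and the same bound follows for the $L^\infty$ norm above. Each of the $O(\log(1/\delta))$ regions thus contributes $O(H\sum\|u_\theta\|_1)$.
\end{proof}

\subsection{Conclusion}

Suppose that $\mu=2d-1$, and let $c$ be as in Lemma \ref{lkak}. Define $p_1$ by
\[\frac1{p_1/2-1}=\frac d2+\frac1c.\]
Then $p_1=3$ if $d=2$, and $p_1=2+4/(3d)$ if $d\ge3$. In both cases $p_1>2+2/\mu$. We have
\[H^{1-p_1/2}|F|^{p_1}\le|F|^qG^{1-q/2}+H^{-c}|F|^2G^c,\]
because the left side is the geometric mean of the two terms on the right, with weights $(p_1/2-1)d/2$ and $(p_1/2-1)/c$. Lemmas \ref{lw} and \ref{lkak} now give
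\[\int|F|^{p_1}\lesssim\delta^{-C\ep}H^{p_1/2-1}\cE_Q.\]
Summing over $Q$ and using \eqref{energy}, we obtain \eqref{rest}.

If $\mu=d$ we take $p_1=q$. By \eqref{ker} we have $|F_\theta|\lesssim\delta^d$, and so $G\lesssim\delta^d$. Then \eqref{rest} follows directly from Lemma \ref{lw}(iii) and \eqref{energy}. All constants in this section are stable under small perturbations of $\psi$ and $S$, so the proof is complete. \qed

\section{Remarks}

Laghi and Lyall ask in \cite[\S6]{LL} about more general oscillations and more general functions $\phi$. The properties established in Lemma \ref{lgeo} are open conditions. Apart from them, we use only the homogeneity of the phase and the nonvanishing of its gradient. Theorem \ref{t1} therefore remains true if $|z|^{-\beta}$ is replaced by $\Omega(z/|z|)|z|^{-\beta}$, with $\Omega$ real and close to $1$ in $C^\infty$, and $b_0|z|^2$ by any nearby quadratic form.

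We have not treated quadratic forms far from multiples of $|z|^2$, for which the conditions of Definition \ref{d1} would have to be checked afresh. Nor do we know the answer for fold surfaces of indefinite curvature, where Proposition \ref{pdec} is not available.

For $n\ge2$ we use the maximal estimate in $\R^{2n+1}$, whereas the lower bound below involves Kakeya sets in $\R^{2n}$. The case $n=1$ suggests that Lemma \ref{lslab} might save one dimension in general.

\section{Proof of the lower bounds}\label{slow}

Let $\cK\subset\R^d$ be a compact set containing a unit segment in every direction, and let $\cK_\delta$ be its $\delta$-neighbourhood. The second example below follows the pattern of \cite{F2} and \cite{BS}.

\begin{propn}\label{plow}
Let $R_\lm$ have elliptic folds, and suppose that $b(X_0,y_0)\ne0$ and that $h(X_0,y_0,\cdot)$ has a real zero. Then for $2<p<\infty$, large $\lm$ and $\delta=\lm^{-1/3}$,
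\[\|R_\lm\|_p\gtrsim\lm^{-d/p}+\lm^{-\frac{2d-1}6-\frac d{3p}}\,|\cK_\delta|^{\frac1p-\frac12}.\]
\end{propn}

\begin{proof}
Let $f(y,s)=e^{-i\lm\psi(X_0,y)}\overline{b(X_0,y)}$ for $|s-S(X_0,y)|\le1/\lm$, and $f=0$ elsewhere. Then $\|f\|_p\lesssim\lm^{-1/p}$, while $|R_\lm f|\gtrsim1$ on a ball of radius $c/\lm$ about $X_0$. This gives the first term.

For the second, choose $\sim\delta^{-d}$ points $y_\theta$ which are $\delta$-separated and lie in a small fixed ball about $y_0$. Put $\tau_\theta=\tau_0(X_0,y_\theta)$ and $v_\theta=v(X_0,y_\theta)$. Let $\cT$ be a tube of direction $v_\theta$, length $\delta$ and radius $\delta^2$, whose centre $X_\cT$ is within $O(\delta)$ of $X_0$. Define
\[P_\cT=\{(y,s):|y-y_\theta|\le c\delta,\ |s-S(X_\cT,y)|\le C\delta^2\},\]
\[f_\cT(y,s)=e^{i\lm[\tau_\theta s-\Psi(X_\cT,y,\tau_\theta)]}\,1_{P_\cT}(y,s).\]

By \eqref{normal}, $v_\theta^\Tr\Psi_{XZ}=O(\delta)$ within distance $O(\delta)$ of $(X_0,y_\theta,\tau_\theta)$. So $(X-X_\cT)^\Tr\Psi_{XZ}=O(\delta^2)$ there, for $X\in\cT$. In particular $|S(X,y)-S(X_\cT,y)|\le C\delta^2$ for $|y-y_\theta|\le\delta$, if $C$ is large. Hence for $X\in\cT$
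\[R_\lm f_\cT(X)=\int_{|y-y_\theta|\le c\delta}e^{i\lm[\Psi(X,y,\tau_\theta)-\Psi(X_\cT,y,\tau_\theta)]}\,b(X,y)\,dy.\]
The phase varies by $O(c\lm\delta^3)=O(c)$ over the region of integration. For small $c$ it follows that $|R_\lm f_\cT|\gtrsim\delta^d$ on $\cT$.

Let $\mathbf e$ be the unit vector in the direction of $S_X(X_0,y_0)$, and regard $\cK$ as a subset of $\mathbf e^\perp$. For each $\theta$ choose a tube as above, centred in $X_0+\mathbf e^\perp$, whose axis projects orthogonally into $X_0+\delta\cK$. Take all its translates by $k\delta^2\mathbf e$, for integers $1\le k\le1/\delta$. For the resulting family of tubes,
\[\sum|\cT|\sim\delta^d,\qquad\Bigl|\bigcup\cT\Bigr|\lesssim\delta^{d+1}|\cK_\delta|.\]
Since $\mathbf e\cdot S_X\gtrsim1$, the sets $P_\cT$ have bounded overlap. So $\|\sum\pm f_\cT\|_p\lesssim\delta^{1/p}$ for every choice of signs. The inequalities of Khintchine and H\"older give
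\[\delta^{1/p}\|R_\lm\|_p\gtrsim\delta^d\Bigl\|\sum1_\cT\Bigr\|_{p/2}^{1/2}
\ge\delta^d\Bigl(\sum|\cT|\Bigr)^{1/2}\Bigl|\bigcup\cT\Bigr|^{\frac1p-\frac12}.\]
Thus $\|R_\lm\|_p\gtrsim\delta^{d-1/2+d/p}|\cK_\delta|^{1/p-1/2}$, as claimed.
\end{proof}

By Besicovitch's theorem we may take $\cK$ of measure zero, so that $|\cK_\delta|\to0$. This proves the last assertion of Theorem \ref{t2}.

Finally, suppose that $a$ is nondegenerate and $T$ is bounded on $L^p$, where by duality $p>2$. Conjugate $T$ by the dilation of \S\ref{sred}. Multiply on the left by a cutoff to $X$ near $0$, and on the right by a cutoff to $y$ near a point $y_0$ with $|y_0|=1/2$. The result is $\lm_j^{\alpha/\beta}R_{\lm_j}$, where the phases converge to \eqref{model} as $j\to\infty$. The amplitudes have bounded derivatives and are bounded away from zero at $(0,y_0)$. By Lemma \ref{lgeo}, Proposition \ref{plow} applies uniformly for large $j$, and
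\[\lm_j^{\frac\alpha\beta-\frac dp}\lesssim1,\qquad
\lm_j^{\frac\alpha\beta-\frac{2d-1}6-\frac d{3p}}\lesssim|\cK_\delta|^{\frac12-\frac1p},\qquad\delta=\lm_j^{-1/3}.\]
With $\cK$ of measure zero, these are the two conditions \eqref{range}. This proves Theorem \ref{t1}(i).

If \eqref{range} is sufficient for some $p\in(2,4d/(2d-1)]$, we may instead let $\alpha$ increase to its critical value. The second inequality then gives $|\cK_\delta|\gtrsim_\ep\delta^\ep$ for every $\cK$ and every $\ep>0$, which is the statement on Minkowski dimension made in the introduction.

\end{document}
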